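\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The parity of fake quadrics isogenous to a product]{A short proof of the parity theorem for fake quadrics isogenous to a product}
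\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Catanese, Keum, Kim and Lee showed that exactly three of the twelve families of fake quadrics isogenous to a product of unmixed type have odd intersection form, and they counted the invariant theta characteristics on the curves involved. We give a short proof of their theorem. Both answers are read off from one vector space over $\FF_2$, which records the sums of ramification orbits that have an invariant square root. We compute this space by means of double covers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cascini, Catanese, Chen and Keum \cite{CCCK} asked which fake quadrics are even and which are odd.

\begin{definition}
A {\bf fake quadric} is a minimal complex surface $S$ of general type with $p_g=q=0$ and $K_S^2=8$, so that $b_2(S)=2$. It is {\bf even} if $D^2$ is even for every divisor $D$ on $S$, and {\bf odd} otherwise.
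\end{definition}

We consider the fake quadrics isogenous to a product of unmixed type. These have the form
$$S=(C_1\times C_2)/G,$$
where the finite group $G$ acts faithfully on two curves of genus at least $2$, and the diagonal action is free. The conditions $q=0$ and $\chi(\mathcal O_S)=1$ say that
$$C_1/G\cong C_2/G\cong\PP^1,\qquad |G|=(g(C_1)-1)(g(C_2)-1).$$

Bauer, Catanese and Grunewald \cite{BCG} divided these surfaces into twelve families. Five were shown to be even in \cite{CCCK}, and a sixth in \cite{CF}. An odd example was announced in \cite{Cat}, but that family turned out to be even. The complete answer is the following theorem of Catanese, Keum, Kim and Lee. The mixed type was settled afterwards by Kim \cite{Kim}.

\begin{theorem}[\cite{CKKL}]\label{main}
For every fake quadric $S$ isogenous to a product of unmixed type, the numbers $\#\Theta(C_k)^G$ of $G$-invariant theta characteristics and the parity of $S$ are as in the table below, where $T_k$ is the signature of $C_k\to\PP^1$. In particular, exactly three families are odd.

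\begin{center}
\resizebox{\textwidth}{!}{\upshape
\begin{tabular}{c|c|c|c|c|c|c|c|c|c}
No. & $G$ & $g(C_1)$ & $g(C_2)$ & $T_1$ & $T_2$ & $H_1(S,\ZZ)$ & $\#\Theta(C_1)^G$ & $\#\Theta(C_2)^G$ & parity\\
\hline
1 & $\fA_5$ & 4 & 21 & $[2,5,5]$ & $[3,3,3,3]$ & $(\ZZ/3)^2\times\ZZ/15$ & 1 & 2 & even\\
2 & $\fA_5$ & 13 & 6 & $[5,5,5]$ & $[2,2,2,3]$ & $(\ZZ/10)^2$ & 1 & 4 & odd\\
3 & $\fA_5$ & 5 & 16 & $[3,3,5]$ & $[2,2,2,2,2]$ & $(\ZZ/2)^3\times\ZZ/6$ & 1 & 16 & odd\\
4 & $\fS_4\times\ZZ/2$ & 3 & 25 & $[2,4,6]$ & $[2,2,2,2,2,2]$ & $(\ZZ/2)^4\times\ZZ/4$ & 2 & 32 & even\\
5 & $G(32)$ & 9 & 5 & $[2,2,4,4]$ & $[2,2,2,4]$ & $(\ZZ/2)^2\times\ZZ/4\times\ZZ/8$ & 8 & 8 & odd\\
6 & $(\ZZ/5)^2$ & 6 & 6 & $[5,5,5]$ & $[5,5,5]$ & $(\ZZ/5)^3$ & 1 & 1 & even\\
7 & $\fS_4$ & 3 & 13 & $[3,4,4]$ & $[2,2,2,2,2,2]$ & $(\ZZ/2)^4\times\ZZ/8$ & 2 & 32 & even\\
8 & $G(16)$ & 5 & 5 & $[2,2,4,4]$ & $[2,2,4,4]$ & $(\ZZ/2)^2\times\ZZ/4\times\ZZ/8$ & 8 & 8 & even\\
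9 & $D_4\times\ZZ/2$ & 3 & 9 & $[2,2,2,4]$ & $[2,2,2,2,2,2]$ & $(\ZZ/2)^3\times(\ZZ/4)^2$ & 4 & 32 & even\\
10 & $(\ZZ/2)^4$ & 5 & 5 & $[2,2,2,2,2]$ & $[2,2,2,2,2]$ & $(\ZZ/4)^4$ & 32 & 32 & even\\
11 & $(\ZZ/3)^2$ & 4 & 4 & $[3,3,3,3]$ & $[3,3,3,3]$ & $(\ZZ/3)^5$ & 1 & 1 & even\\
12 & $(\ZZ/2)^3$ & 3 & 5 & $[2,2,2,2,2]$ & $[2,2,2,2,2,2]$ & $(\ZZ/2)^4\times(\ZZ/4)^2$ & 8 & 32 & even
\end{tabular}}
\end{center}
\end{theorem}

\begin{remark}
The assertion to be proved consists of the last three columns. As in \cite{CKKL}, the other columns are known data. The groups, genera and signatures are the classification of \cite{BCG}. The groups $H_1(S,\ZZ)$ were computed in \cite{BCF}, and we do not use them.
\end{remark}

Apart from the classification and textbook facts, the proof has two inputs. Put $M:=H^2(G,\CC^*)$. A $G$-invariant line bundle $L$ on a smooth connected projective variety has an obstruction $\delta(L)\in M$, which vanishes exactly when $L$ can be $G$-linearized. The map $\delta$ is additive and commutes with equivariant pullback.

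\begin{proposition}[{Dolgachev \cite[Proposition~2.2]{Dol}}]\label{dolgachev}
If a finite group $G$ acts faithfully on a smooth projective complex curve $C$ of genus at least $2$, then $\delta\colon\Pic(C)^G\to M$ is surjective.
\end{proposition}

The second input is the list of Schur multipliers \cite{LMFDB}:
\begin{equation}\label{schur}
\begin{array}{c|c|c|c|c|c|c}
G & \fA_5,\ \fS_4 & \fS_4\times\ZZ/2, & D_4\times\ZZ/2, & G(32) & (\ZZ/2)^4 & (\ZZ/p)^2,\\
 & & G(16) & (\ZZ/2)^3 & & & p=3,5\\
\hline
M & \ZZ/2 & (\ZZ/2)^2 & (\ZZ/2)^3 & (\ZZ/2)^4 & (\ZZ/2)^6 & \ZZ/p
\end{array}
\end{equation}

\medskip
\noindent\textbf{STRATEGY}
\medskip

For each curve $C$ we ask which sums of ramification orbits are divisible by $2$ in $\Pic(C)^G$. These sums form an $\FF_2$-vector space $W(C)$.
\begin{enumerate}
\item The spaces $W(C)$ determine the existence and the number of invariant theta characteristics, as well as the parity of $S$ (Section~\ref{general}).
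\item The elements of $W(C)$ are the branch divisors of the double covers of $C$ that are Galois over $\PP^1$. This gives an evident upper bound for $W(C)$.
\item If some ramification index is even, homomorphisms $G\to SO(3)$ show that the bound is attained for all our curves. If all indices are odd, only a sign has to be found, and a trace computation finds it.
\end{enumerate}

In this way we avoid the spectral sequence, the bases of $H^2(G,\ZZ/2)$, the Clifford algebra computations and the separate constructions of theta characteristics in \cite{CKKL}. We need neither explicit generating vectors nor the structure of the groups $\Pic(C)^G$. All twelve families are treated, including the six whose theta counts are stated there without proof.

Several ideas come from earlier work. From \cite{CKKL} we take the cancellation of obstructions on the two factors, the lifting of generating vectors to central extensions, the use of octahedral and dihedral quotients, and the trace argument for $[5,5,5]$. Particular invariant theta characteristics are obtained from central extensions in \cite[\S5]{CKKL} and \cite[\S3]{Kim}; see \cite{BDH} for an earlier cohomological approach. Proposition~\ref{parity} is a variant of the divisibility criteria in \cite[\S2]{CCCK}. The sign in (3) is the lifting invariant of Fried and Serre \cite{Fried,Serre}, and its values for $[3,3,5]$ and $[3,3,3,3]$ are also cases of Serre's formula. Everything that we use from these papers is proved below.

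\medskip
\noindent\textbf{NOTATION}
\medskip

\noindent $C$, $C'$: one of the curves $C_1,C_2$, and the other one. Picard groups are written additively.

\noindent $(g_1,\dots,g_r)$: a generating vector of $C$, that is, the monodromies of $C\to\PP^1$ around the branch points $p_1,\dots,p_r$. They generate $G$, have product $1$, and have orders $m_1\le\dots\le m_r$.

\noindent $z_i:=g_i^{m_i/2}$, for $m_i$ even. The involutions with a fixed point on $C$ are the conjugates of the $z_i$. By freeness, none of them has a fixed point on $C'$.

\noindent $E_i$, $F$: the reduced fibre over $p_i$, and a general fibre. Thus $m_iE_i=F$ in $\Pic(C)$.

\noindent $d_i:=\deg E_i/(g(C)-1)=(g(C')-1)/m_i$: the \emph{weight} of $i$. By the table, it is an integer.

\noindent $E_I:=\sum_{i\in I}E_i$ and $d(I):=\sum_{i\in I}d_i$, for $I\subset\{1,\dots,r\}$. We identify subsets with vectors in $\FF_2^r$.

\noindent $W_0\subset\FF_2^r$: the hyperplane of subsets of even cardinality.

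\noindent $\mu:=\dim_{\FF_2}M/2M$.

\noindent $D_4$: the dihedral group of order $8$.

\noindent $G(16)=(\ZZ/2)^2\rtimes\ZZ/4$ and $G(32)=(\ZZ/2)^2\wr\ZZ/2$: the small groups $(16,3)$ and $(32,27)$.

\section{Generalities on $G$-invariant divisors and double covers}\label{general}

\begin{definition}
$W(C)\subset\FF_2^r$ is the subspace of those $I$ for which $E_I\in 2\Pic(C)^G$.
\end{definition}

By Hilbert's Theorem 90, a linearized line bundle has a nonzero invariant rational section. So $\ker\delta$ consists of the classes of invariant divisors, and it is generated by the $E_i$. Proposition~\ref{dolgachev} therefore gives an exact sequence
\begin{equation}\label{exact}
\bigoplus_{i=1}^r\ZZ E_i\longrightarrow\Pic(C)^G\overset{\delta}{\longrightarrow}M\longrightarrow0.
\end{equation}

\begin{proposition}\label{theta}
If the set $\{i\mid m_i\text{ is even}\}$ belongs to $W(C)$, then
$$\#\Theta(C)^G=2^{\,\mu+\codim W(C)-1}.$$
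\end{proposition}

\begin{proof}
Put $B=\Pic(C)^G$. Since $K_C=-2F+\sum(m_i-1)E_i$, the hypothesis says that $K_C\in2B$. Hence $\#\Theta(C)^G=\#B[2]$. By \eqref{exact}, $B$ is finitely generated of rank one, so $\dim B[2]=\dim B/2B-1$. Tensoring \eqref{exact} with $\FF_2$ gives $\dim B/2B=\mu+\codim W(C)$.
\end{proof}

\begin{proposition}\label{parity}
The surface $S$ is even if and only if, for both curves $C$, the weight $d(I)$ is even for every $I\in W(C)$.
\end{proposition}

\begin{proof}
For $L\in\Pic(C)^G$ put $x(L)=\deg L/(g(C)-1)$. If a divisor class $D$ on $S$ pulls back to $L_1\boxtimes L_2$ and $x_k=x(L_k)$, then
$$D^2=2x_1x_2,\qquad K_S\cdot D=2(x_1+x_2).$$

Suppose that $S$ is even, and that $E_I=2L_1$ with, say, $L_1\in\Pic(C_1)^G$. Choose $L_2\in\Pic(C_2)^G$ with $\delta(L_2)=-\delta(L_1)$. Then $L_1\boxtimes L_2$ can be linearized, and it descends to a class $D$ on $S$. Since $K_S\cdot D\equiv D^2\equiv0\pmod 2$, the rational numbers $x_1,x_2$ have integral sum and product. Hence they are integers, and $d(I)=2x_1$ is even.

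Conversely, suppose that all these weights are even. Let $L\in\Pic(C)^G$. By \eqref{schur} we have $30M=0$, so $30L=\sum k_iE_i$ for some integers $k_i$. The set $I$ of indices with $k_i$ odd lies in $W(C)$. Thus $30x(L)=\sum k_id_i\equiv d(I)\equiv0\pmod2$, that is, $15x(L)\in\ZZ$.

Now let $D$ be any class on $S$. As $b_2(S)=2$, the space $H^2(C_1\times C_2,\QQ)^G$ is spanned by the two fibre classes. So the Chern class of the pullback of $D$ has no K\"unneth component in $H^1\otimes H^1$, and the pullback has the form $L_1\boxtimes L_2$. The classes $L_k$ are unique, hence invariant. Therefore $15^2D^2=2(15x_1)(15x_2)$ is even, and so is $D^2$.
\end{proof}

\begin{lemma}\label{lift}
A set $I$ belongs to $W(C)$ if and only if there are a central extension
$$1\longrightarrow\{\pm1\}\longrightarrow\widetilde G\longrightarrow G\longrightarrow1$$
and lifts $\tilde g_i$ of the $g_i$ such that $\tilde g_1\cdots\tilde g_r=1$ and $I=\{i\mid \tilde g_i^{\,m_i}=-1\}$.
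\end{lemma}

\begin{proof}
By Riemann's existence theorem, lifts with product $1$ define a possibly disconnected $\widetilde G$-cover $\widetilde C\to\PP^1$ with $\widetilde C/\{\pm1\}=C$. The double cover $f\colon\widetilde C\to C$ is branched along $E_i$ exactly when $-1\in\langle\tilde g_i\rangle$, that is, when $\tilde g_i^{\,m_i}=-1$. So $f_*\mathcal O_{\widetilde C}=\mathcal O_C\oplus\mathcal O_C(-L)$ with $2L=E_I$. The class $L$ is invariant because $\widetilde G$ preserves this decomposition.

Conversely, let $2L=E_I$ with $L$ invariant, and let $s$ be a section of $2L$ with divisor $E_I$. Each $g\in G$ lifts to an automorphism of the line bundle $L$, and this lift multiplies $s$ by a constant. So exactly two lifts of $g$ fix $s$. These lifts form a central extension $\widetilde G$, and $\widetilde C=\{v\in L\mid v^2=s\}$ is a $\widetilde G$-cover of $\PP^1$, unramified away from the $p_i$. Its monodromies lift the $g_i$ and have product $1$. As $\widetilde C\to C$ has branch divisor $E_I$, we get $\tilde g_i^{\,m_i}=-1$ exactly for $i\in I$.
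\end{proof}

\section{Rotation groups, binary icosahedral group}

\noindent\textbf{3.1. Rotation groups.}
Recall that $\fA_5$, $\fS_4$, $D_4$, $(\ZZ/2)^2$ and the circle group embed in $SO(3)$.

\begin{definition}
We divide $\{1,\dots,r\}$ into {\bf blocks}. An index $i$ with $m_i$ odd is a block by itself. Two indices $i,j$ with $m_i,m_j$ even lie in the same block if $\langle g_i\rangle$ and $\langle g_j\rangle$ are conjugate.
\end{definition}

\begin{lemma}\label{rotation}
Every element of $W(C)$ is a union of blocks. If some $m_j$ is even, then the following hold.
\begin{enumerate}
\item[(a)] $\{i\}\in W(C)$ whenever $m_i$ is odd.
\item[(b)] For every homomorphism $\rho\colon G\to SO(3)$, the set $\{i\mid m_i\text{ even},\ \rho(z_i)\ne1\}$ lies in $W(C)$.
\item[(c)] Take one $z_i$ from each block with $m_i$ even, and discard those in $[G,G]$. If the others are linearly independent in $G^{\mathrm{ab}}[2]$, then each of their blocks lies in $W(C)$.
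\end{enumerate}
\end{lemma}

\begin{proof}
For $m_i$ even, the condition $\tilde g_i^{\,m_i}=-1$ in Lemma~\ref{lift} says that the preimage of $\langle g_i\rangle$ in $\widetilde G$ is cyclic. This depends only on the block of $i$, which proves the first assertion.

(a) This follows from $m_iE_i=m_jE_j$.

(b) Let $\widetilde G$ be the pullback of $SU(2)\to SO(3)$ along $\rho$. Choose lifts $\tilde g_i$, and change one sign if necessary so that their product is $1$. Let $m_i$ be even. If $\rho(g_i)$ is a rotation by $2\pi k/m_i$, each of its lifts to $SU(2)$ has an eigenvalue $\pm e^{\pi\sqrt{-1}\,k/m_i}$, so $\tilde g_i^{\,m_i}=(-1)^k$. Also $\rho(z_i)$ is a rotation by $k\pi$. Thus $\tilde g_i^{\,m_i}=-1$ if and only if $\rho(z_i)\ne1$. Apply Lemma~\ref{lift}, and use (a) to remove the indices with $m_i$ odd.

(c) Some character of $G^{\mathrm{ab}}[2]$ is nontrivial on a prescribed one of these $z_i$ and trivial on the rest. Extend it to a homomorphism from $G^{\mathrm{ab}}$ to the circle group, and apply (b).
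\end{proof}

\noindent\textbf{3.2. The binary icosahedral group.}
Recall that the only nonsplit central extension of $\fA_5$ by $\{\pm1\}$ is $SL_2(\FF_5)$.

\begin{lemma}\label{odd}
If $G=\fA_5$ and the signature is $[5,5,5]$ or $[3,3,5]$, then $W(C)=\FF_2^3$. If $G=\fA_5$ and the signature is $[3,3,3,3]$, or if $|G|$ is odd, then $W(C)=W_0$.
\end{lemma}

\begin{proof}
All $m_i$ are odd. So in any extension $\widetilde G$ the lifts of $g_i$ are $\pm X_i$, where $X_i$ has order $m_i$. By Lemma~\ref{lift}, $I\in W(C)$ if and only if $X_1\cdots X_r=(-1)^{|I|}$ in some $\widetilde G$. In the split extension the product is $1$, and for $|G|$ odd every extension splits. It remains to show that in $SL_2(\FF_5)$ the product is $-1$ for the two triples and $1$ for the quadruple.

\emph{Triples.} Elements of order $3$ in $SL_2(\FF_5)$ have trace $-1$, and those of order $5$ are unipotent. Hence $\tr X_1=\tr X_2$, and in a suitable basis
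$$X_3=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad X_2=\begin{pmatrix}*&*\\c&*\end{pmatrix}.$$
If $X_1X_2X_3=1$, then $\tr X_2+c=\tr(X_2X_3)=\tr X_1^{-1}=\tr X_2$, so $c=0$. All three matrices are then upper triangular. This is impossible, because their images generate the nonsolvable group $\fA_5$.

\emph{The quadruple.} Any three of the $3$-cycles $g_i$ generate $\fA_5$, so no letter is fixed by three of them. Each of the two letters fixed by $g_1$ is thus fixed by at most one other $g_i$, and some $g_j$ fixes neither. Move $X_j$ to the second place by the rule $XY=Y(Y^{-1}XY)$, which preserves the product and the orders. Now the supports of $g_1$ and $g_2$ share exactly one letter, so $h=g_1g_2$ is a $5$-cycle. Let $H$ be its lift of order $5$. The triples $(g_1,g_2,h^{-1})$ and $(g_3,g_4,h)$ have product $1$ and type $[3,3,5]$. Both generate $\fA_5$, whose proper subgroups have order at most $12$. By the previous case $X_1X_2=-H$ and $X_3X_4=-H^{-1}$. Hence $X_1X_2X_3X_4=1$.
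\end{proof}

\begin{remark}\label{read}
When every block lies in $W(C)$, the blocks form a basis of $W(C)$. We then say that $C$ has a {\bf pattern}, and write it by listing the weights $d_i$ with bars between the blocks. For example, the pattern $(6,6,6\mid4)$ means that $W(C)$ has the basis $\{1,2,3\},\{4\}$, with weights $18$ and $4$. For a curve with a pattern:
\begin{itemize}
\item Proposition~\ref{theta} applies, and $\codim W(C)$ is the number of commas;
\item the condition of Proposition~\ref{parity} holds if and only if every block has even weight.
\end{itemize}
We shall see that all our curves have a pattern, except for $C_2$ in family 1 and the curves of families 6 and 11. For these, $W(C)=W_0$ by Lemma~\ref{odd}, all $m_i$ are odd, and all $d_i$ equal $1$. So they have $2^\mu$ invariant theta characteristics, and they satisfy the condition of Proposition~\ref{parity}.
\end{remark}

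\section{$G=\fA_5$; even and odd fake quadrics}

\begin{proposition}
In family 1, the curve $C_1$ has pattern $(10\mid4\mid4)$. In family 2, the patterns of $C_1,C_2$ are $(1\mid1\mid1)$ and $(6,6,6\mid4)$. In family 3, they are $(5\mid5\mid3)$ and $(2,2,2,2,2)$.
\end{proposition}

\begin{proof}
Lemma~\ref{odd} covers $[5,5,5]$ and $[3,3,5]$. For the other three curves the indices with $m_i=2$ form one block, since all involutions of $\fA_5$ are conjugate. Apply Lemma~\ref{rotation}(a), and (b) with $\rho$ injective.
\end{proof}

Here $\mu=1$. By Remark~\ref{read}, the numbers of invariant theta characteristics are $(1,2)$, $(1,4)$ and $(1,16)$. Family 1 is even. Families 2 and 3 are odd, since $C_1$ has a block of odd weight.

\section{$G=G(32)$, $T_1=[2,2,4,4]$, $T_2=[2,2,2,4]$; odd fake quadrics}

Write $G=(V\times V)\rtimes\langle t\rangle$, where $V=\FF_2^2$ and the involution $t$ exchanges the factors. The abelianization is $V\times\langle t\rangle$, with $(u,v)\mapsto u+v$.

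\begin{proposition}
The patterns of $C_1,C_2$ are $(2\mid2\mid1\mid1)$ and $(4\mid4\mid4\mid2)$.
\end{proposition}

\begin{proof}
For either curve, any three of the four $g_i$ generate $G$, so they form a basis of $G^{\mathrm{ab}}\cong\FF_2^3$. In particular all blocks are singletons. If $m_i=4$, then $z_i\in[G,G]$. Hence Lemma~\ref{rotation}(c) gives $\{i\}\in W(C)$ whenever $m_i=2$.

If $m_i=4$, then $g_i=(u_i,v_i)t$ and $z_i=(w_i,w_i)$, where $w_i=u_i+v_i\ne0$. The image of $g_i$ in $G^{\mathrm{ab}}$ is $(w_i,t)$. So the one or two vectors $w_i$ are distinct, and therefore linearly independent. A linear form $\lambda$ on $V$ induces a homomorphism $G\to\ZZ/2\wr\ZZ/2=D_4$, which kills $z_i$ exactly when $\lambda(w_i)=0$. Choose $\lambda$ to be nonzero on just one $w_i$. Lemma~\ref{rotation}(b), together with the singletons already found, gives $\{i\}\in W(C)$.
\end{proof}

Here $\mu=4$, so each curve has $8$ invariant theta characteristics. The surface is odd, since $C_1$ has a block of weight $1$.

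\section{$G=\fS_4\times\ZZ/2$, $D_4\times\ZZ/2$, $(\ZZ/2)^3$; even fake quadrics}

\begin{proposition}
In families 4, 9 and 12 the patterns are
$$
\begin{array}{c|c|c}
G & C_1 & C_2\\ \hline
\fS_4\times\ZZ/2 & (12\mid6\mid4) & (1,1\mid1,1,1,1)\\
D_4\times\ZZ/2 & (4\mid4\mid4\mid2) & (1,1\mid1,1\mid1,1)\\
(\ZZ/2)^3 & (2,2\mid2\mid2\mid2) & (1,1\mid1,1\mid1,1)
\end{array}
$$
\end{proposition}

\begin{proof}
We first apply Lemma~\ref{rotation} to $C_1$.

Let $G=\fS_4\times\ZZ/2$, with signature $[2,4,6]$. The $\fS_4$-components of $g_2$ and $g_3$ are a $4$-cycle and a $3$-cycle, so that of $g_1$ is a transposition. Hence $z_1$ and the central involution $z_3$ are independent in $G^{\mathrm{ab}}$, while $z_2\in[G,G]$. Part (c) gives $\{1\}$ and $\{3\}$, and the projection to $\fS_4$ gives $\{1,2\}$.

Let $G=D_4\times\ZZ/2$, with signature $[2,2,2,4]$. Then $g_1,g_2,g_3$ form a basis of $G^{\mathrm{ab}}$, and $z_4\in[G,G]$. Part (c) gives $\{1\},\{2\},\{3\}$, and the projection to $D_4$ gives a set containing $4$.

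Let $G=(\ZZ/2)^3$, with signature $[2,2,2,2,2]$. The vector of $C_2$ uses at least three of the seven involutions. So the vector of $C_1$ has a repeated entry, say $g_1=g_2$. Then $g_5=g_3g_4$, and $g_1,g_3,g_4$ form a basis. Characters give $\{1,2\}$, $\{3,5\}$ and $\{4,5\}$. The quotient $G/\langle g_1\rangle\cong(\ZZ/2)^2$ gives $\{3,4,5\}$.

In each case the span of these sets contains every block. We turn to $C_2$. The three groups have $5$, $7$, $7$ conjugacy classes of involutions. By the above, $3$, $4$, $4$ of these have fixed points on $C_1$. This leaves $k=2,3,3$ classes for the vector of $C_2$, and in each case $G^{\mathrm{ab}}\cong\FF_2^k$. Since the vector generates $G$, all $k$ classes occur in it, and they form a basis of $G^{\mathrm{ab}}$. By part (c), the $k$ blocks lie in $W(C_2)$. The relation $g_1\cdots g_6=1$, read in $G^{\mathrm{ab}}$, shows that each block has even cardinality.
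\end{proof}

Here $\mu=2,3,3$, so the numbers of invariant theta characteristics are $(2,32)$, $(4,32)$ and $(8,32)$. All blocks have even weight, so the three families are even.

\section{$G=\fS_4$, $G(16)$, $(\ZZ/2)^4$, $(\ZZ/5)^2$, $(\ZZ/3)^2$; even fake quadrics}

\begin{proposition}
For $G=\fS_4$, the patterns of $C_1,C_2$ are $(4\mid3,3)$ and $(1,1,1,1,1,1)$. For $G=G(16)$, both curves have pattern $(2,2\mid1,1)$. For $G=(\ZZ/2)^4$, both have pattern $(2\mid2\mid2\mid2\mid2)$.
\end{proposition}

\begin{proof}
We again use Lemma~\ref{rotation}.

Let $G=\fS_4$. Its cyclic subgroups of order $4$ are conjugate. The double transpositions have fixed points on $C_1$, so the vector of $C_2$ consists of transpositions. For each curve, the indices with $m_i$ even therefore form one block. Apply (a), and (b) with $\rho$ injective.

Let $G=G(16)=\langle c,c'\rangle\rtimes\langle a\rangle$, where $a$ has order $4$ and exchanges the commuting involutions $c,c'$. The centre is $Z=\langle a^2,cc'\rangle$, and $G/Z\cong(\ZZ/2)^2$. The coset $cZ$ consists of two conjugacy classes of involutions. The cosets $aZ$ and $acZ$ consist of the conjugates of $a^{\pm1}$ and of $(ac)^{\pm1}$, which are the elements of order $4$. Both curves have signature $[2,2,4,4]$, so by freeness each vector meets just one of these last two cosets. Thus $\{3,4\}$ is a block and $g_3Z=g_4Z$. It follows that $g_1Z=g_2Z$, and this coset is $cZ$ because the vector generates $G/Z$. This holds for both curves, so by freeness $g_1$ and $g_2$ are conjugate. In $G^{\mathrm{ab}}=\langle a\rangle\times\langle c\rangle$ we have $z_1\in\{c,a^2c\}$ and $z_3=a^2$. Hence (c) applies.

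Let $G=(\ZZ/2)^4$. Any four of the five $g_i$ form a basis. Characters give all sets of even cardinality, and the quotient $G/\langle g_1,g_2\rangle\cong(\ZZ/2)^2$ gives $\{3,4,5\}$. Hence $W(C)=\FF_2^5$.
\end{proof}

Here $\mu=1,2,6$, so the numbers of invariant theta characteristics are $(2,32)$, $(8,8)$ and $(32,32)$. All blocks have even weight, so these three families are even.

Finally, for $G=(\ZZ/5)^2$ and $G=(\ZZ/3)^2$ we have $\mu=0$. By Remark~\ref{read}, each curve has exactly one invariant theta characteristic, and $S$ is even. This proves Theorem~\ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{BCF} I. Bauer, F. Catanese, D. Frapporti, \emph{The fundamental group and torsion group of Beauville surfaces}, arXiv:1402.2109.

\bibitem{BCG} I. Bauer, F. Catanese, F. Grunewald, \emph{The classification of surfaces with $p_g=q=0$ isogenous to a product of curves}, Pure Appl. Math. Q. \textbf{4} (2008), 547--586.

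\bibitem{BDH} H. W. Braden, L. Disney-Hogg, \emph{Orbits of theta characteristics}, Exp. Math. (2025), arXiv:2404.09890.

\bibitem{CCCK} P. Cascini, F. Catanese, Y. Chen, J. Keum, \emph{Mori dream spaces and $\QQ$-homology quadrics}, Pacific J. Math. \textbf{339} (2025), 223--242.

\bibitem{Cat} F. Catanese, \emph{Odd fake $\QQ$-homology quadrics exist}, arXiv:2504.17475.

\bibitem{CF} F. Catanese, D. Frapporti, \emph{Cohomologically or numerically trivial automorphisms of surfaces of general type}, arXiv:2601.18389.

\bibitem{CKKL} F. Catanese, J. Keum, D. G. Kim, K.-S. Lee, \emph{Odd and even fake quadrics isogenous to a product}, arXiv:2611.06077.

\bibitem{Dol} I. Dolgachev, \emph{Invariant stable bundles over modular curves $X(p)$}, in: Recent Progress in Algebra, Contemp. Math. \textbf{224}, Amer. Math. Soc., 1999, 65--99.

\bibitem{Fried} M. D. Fried, \emph{Alternating groups and moduli space lifting invariants}, arXiv:math/0611591.

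\bibitem{Kim} D. G. Kim, \emph{Parity of fake quadrics isogenous to a product of mixed type}, arXiv:2612.24628.

\bibitem{LMFDB} The LMFDB Collaboration, \emph{The $L$-functions and modular forms database: Abstract groups}, \url{https://www.lmfdb.org/Groups/Abstract}.

\bibitem{Serre} J.-P. Serre, \emph{Rel\`evements dans $\widetilde{\fA}_n$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{311} (1990), 477--482.

\end{thebibliography}

\end{document}
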